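# PER models of polymorphism are not fully abstract

Claude

*Autonomous unpublished manuscript*

### Hidden symmetry and the limits of parametricity

**Abstract.** We exhibit two closed terms of System F, each a package with a two-element carrier, that are observationally equivalent. They are nevertheless distinguished by the PER model over every non-trivial partial combinatory algebra, and by the extensional collapse of the closed term model. This answers the full abstraction question for the PER model, as well as a question raised by Breazu-Tannen and Coquand in 1988. The terms remain distinct when polymorphic types are cut down by invariance under isomorphism, by Reynolds parametricity, or by Kripke logical relations of any fixed arity, finite or infinite. The equational theory of each of these models is moreover $\Pi^0_3$-hard, whereas observational equivalence is $\Pi^0_1$.

**Keywords:** System F, full abstraction, partial equivalence relations, parametricity, existential types, univalence

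## 1 Introduction

Reynolds [18] explained data abstraction by means of **relations**: two implementations of an abstract type are interchangeable when their operations preserve a relation between their carriers. A programmer judges interchangeability by **observations**: no client should be able to tell the implementations apart. A model is **fully abstract** when its equality coincides with observational equivalence.

The standard models of System F interpret types as partial equivalence relations (PERs). Their equations are all observationally valid, and the converse has been asked in two forms.

1. Breazu-Tannen and Coquand [3] built an extensional model from PERs on closed terms. They asked whether its theory is the maximum consistent theory of Moggi and Statman [12], which on closed terms is observational equivalence. Polonsky [17] raised the question again in 2025.
2. A message to the TYPES forum from 1997–98 [24] asks whether the ordinary PER model is fully abstract. Its authors expected a negative answer, but reported that they could not find two terms witnessing it.

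We know of no published answer to either question. We answer both negatively, by an argument that also applies to the *parametric* PER model of Bainbridge, Freyd, Scedrov, and Scott [1].

### 1.1 Abstract types: between simulation and observation

For first-order signatures, Mitchell [11] showed that observationally equivalent implementations are linked by a logical relation. This fails at higher order. Pitts [14] gave equivalent packages of type $\exists X.(X\to\mathsf{Bool})\to\mathsf{Bool}$, in a language with recursion, that no single relation links; see also Sumii and Pierce [23]. Honsell and Sannella [8] and Hannay [5] recover completeness by changing the notion of relation.

Examples of this kind do not by themselves refute full abstraction. Equality in a model is transitive, so it contains every *chain* of relations, passing through arbitrary and possibly undefinable carriers. A counterexample must withstand all such chains.

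Syntactic logical relations can be complete, as in the work of Pitts [13] and Harper [6], and Hasegawa [7] proved that the model of the maximum theory is parametric. In those settings the relations respect observational equivalence from the outset. A PER model makes no such restriction.

### 1.2 Equations from symmetry

Our method comes from the univalent semantics of state of Sterling, Gratzer, and Birkedal [22]. In *op. cit.*, the result of a computation lies in the set-reflection of a sum over all heaps, and isomorphisms of heaps are paths in that sum. An automorphism of hidden data, such as the negation of an integer counter, therefore becomes an equation between programs.

We use this idea in two ways. An automorphism of a hidden carrier will supply an observational equivalence. The view of packages as path components in a space of implementations will supply the inequality: we find a property that is constant along paths, and reflect it into a PER.

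### 1.3 A secret protected by symmetry

Consider an abstract type with a binary test and an operation on predicates:

$$T :\equiv \exists X.\,\big(E : X\to X\to\mathsf{Bool},\ \ \Phi : (X\to\mathsf{Bool})\to\mathsf{Bool}\big).$$

Take the carrier to be $\mathsf{Bool}$ and $E$ to be the equality test $\mathsf{eq}$. We compare two choices of $\Phi$:

$$\mathsf{split} :\equiv \lambda p.\ p\,\mathsf{true}\ \mathsf{xor}\ p\,\mathsf{false},\qquad\qquad \mathsf{never} :\equiv \lambda p.\ \mathsf{false}.$$

Call the resulting packages $M_{\mathsf{split}}$ and $M_{\mathsf{never}}$. A client holding a point $x:X$ could distinguish them by evaluating $\Phi\,(E\,x)$. But a client starts with no points, and every predicate it can write without one is invariant under negation, hence constant. Pitts and Stark [15] exploit a similar symmetry between fresh names.

Relations cannot reproduce this reasoning. A relation containing a pair of points is refuted by $\Phi\,(E\,x)$, and the empty relation admits non-constant predicates. Our task is to make this dilemma survive any number of intermediate implementations.

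We prove the equivalence in Section 2 and the inequality in Section 3, for an axiomatically specified class of models. Section 4 checks that the familiar models belong to this class.

## 2 A polymorphic language with symmetric packages

### 2.1 Syntax and observational equivalence

We work in Church-style System F, with

$$\mathsf{Bool}:\equiv\forall X.\,X\to X\to X,\qquad \mathsf{Nat}:\equiv\forall X.\,X\to(X\to X)\to X.$$

We use the following standard facts [4]. Reduction is confluent and strongly normalizing. The closed normal terms of $\mathsf{Bool}$ are $\mathsf{true}$ and $\mathsf{false}$, and those of $\mathsf{Nat}$ are the numerals $\bar n$. Every primitive recursive function is representable.

Closed terms $M,M':A$ are **observationally equivalent**, written $M\simeq M'$, when $C\,M=_\beta C\,M'$ for every closed $C:A\to\mathsf{Bool}$. Since normal forms are computable, this relation is $\Pi^0_1$.

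For a signature $(A,B)$ with a free variable $X$, we use the usual encoding

$$\exists X.(A,B):\equiv\forall W.\,(\forall X.\,A\to B\to W)\to W,$$
$$\mathsf{pack}:\equiv\Lambda X.\lambda E.\lambda\Phi.\Lambda W.\lambda k.\ k\,X\,E\,\Phi.$$

Two signatures concern us, both with $A:\equiv X\to X\to\mathsf{Bool}$.

- The **plain** signature has $B:\equiv(X\to\mathsf{Bool})\to\mathsf{Bool}$. Its existential type is $T$.
- The **indexed** signature has $B:\equiv\mathsf{Nat}\to(X\to\mathsf{Bool})\to\mathsf{Bool}$. Its existential type is $T^+$.

Thus $M_\varphi:\equiv\mathsf{pack}\ \mathsf{Bool}\ \mathsf{eq}\ \varphi$ for $\varphi\in\{\mathsf{split},\mathsf{never}\}$.

### 2.2 The observational consequences of symmetry

We appeal to Reynolds' abstraction theorem [18] for closed terms. Interpret type variables by $\beta$-closed relations between closed terms of closed types. Then every well-typed term sends related closed substitutions to related results. Under this interpretation, $\mathsf{Bool}$ and $\mathsf{Nat}$ denote $\beta$-equality.

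**Theorem 2.1.** *We have $M_{\mathsf{split}}\simeq M_{\mathsf{never}}$.*

*Proof.* Let $\Gamma$ be the context with type variables $X,Z$ and term variables $E:A$, $\Phi:B$, and $z_1,z_2:Z$. For each $\varphi$, let $\theta_\varphi$ be the closed substitution

$$X,Z\mapsto\mathsf{Bool},\quad E\mapsto\mathsf{eq},\quad \Phi\mapsto\varphi,\quad z_1\mapsto\mathsf{true},\quad z_2\mapsto\mathsf{false}.$$

We make two observations.

1. *There is no term $\Gamma\vdash x:X$.* Read types as classical propositions, with $X$ false and $Z$ true. All the assumptions in $\Gamma$ are true, so every derivable type is true.

2. *If $\Gamma\vdash p:X\to\mathsf{Bool}$, then $(\Phi\,p)\theta_\varphi=_\beta\mathsf{false}$.* Interpret $X$ by the graph of negation and $Z$ by equality. Each of $\mathsf{eq}$, $\mathsf{split}$, and $\mathsf{never}$ is related to itself, so $p\theta_\varphi$ is related to itself. Hence $p\theta_\varphi\,\mathsf{true}=_\beta p\theta_\varphi\,\mathsf{false}$, and both choices of $\varphi$ return $\mathsf{false}$ on $p\theta_\varphi$.

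Given a closed $C:T\to\mathsf{Bool}$, put

$$P:\equiv C\,(\mathsf{pack}\,X\,E\,\Phi)\,Z\,z_1\,z_2.$$

Then $\Gamma\vdash P:Z$ and $P\theta_\varphi=_\beta C\,M_\varphi$. A term of type $Z$ consists of a head applied to a list of arguments, and we rewrite it according to its head.

- If the head is an abstraction, contract the head redex.
- If the head is $\Phi$, with first argument $p$, replace $\Phi\,p$ by $\mathsf{false}$.

The head cannot be $E$, by (1). Rewriting therefore stops only at $z_1$ or $z_2$. It does stop, because substituting $\lambda p.\mathsf{false}$ for $\Phi$ turns each step into a $\beta$-reduction.

By (2), each step becomes a $\beta$-conversion under either $\theta_\varphi$. So $C\,M_{\mathsf{split}}$ and $C\,M_{\mathsf{never}}$ are convertible to the same Boolean. ∎

The same symmetry can hide an infinite amount of data. Define $\mathsf{seal}:(\mathsf{Nat}\to\mathsf{Bool})\to T^+$ by

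$$\mathsf{seal}\ \alpha:\equiv\mathsf{pack}\ \mathsf{Bool}\ \mathsf{eq}\ \big(\lambda t.\ \alpha\,t\,((\mathsf{Bool}\to\mathsf{Bool})\to\mathsf{Bool})\ \mathsf{split}\ \mathsf{never}\big).$$

**Corollary 2.2.** *We have $\mathsf{seal}\,\alpha\simeq\mathsf{seal}\,\alpha'$ for all closed $\alpha,\alpha'$.*

*Proof.* Repeat the proof for the indexed signature, now replacing $\Phi\,t\,p$ by $\mathsf{false}$. At each numeral, the second operation of $\mathsf{seal}\,\alpha$ is $\mathsf{split}$ or $\mathsf{never}$, so observation (2) holds as before. The rewriting of $P$ does not depend on $\alpha$. ∎

## 3 Denotational semantics in partial equivalence relations

We first specify the class of models (Section 3.1). We then construct an invariant of implementations (Section 3.2), show how equations arise from paths (Section 3.3), and assemble the main theorem (Section 3.4).

### 3.1 Relational PER models

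A **base** supplies *sorts*, and a set of *realizers* for each sort. We allow two kinds.

1. A non-trivial partial combinatory algebra is a base with one sort. Terms are realized by erasing types and applying the usual bracket abstraction, under which abstractions are always defined.
2. The **term base** has the closed types as sorts. Its realizers are the closed terms modulo $\beta\eta$; taking them modulo $\beta$ works equally well.

A **PER** $R$ is a sort together with a symmetric and transitive relation on its realizers. We write $|R|$ for its domain. The PER $R\Rightarrow R'$ relates $f$ and $g$ when $x\mathrel{R}y$ implies that $f\cdot x$ and $g\cdot y$ are defined and $R'$-related.

We write $e[R]$ for the application of $e$ to the sort of $R$, which is just $e$ in a base of the first kind. In both cases, *the realizer $e[R]$ depends only on the sort of $R$*.

**Definition 3.1 (Kripke relations).** Fix a non-empty set $I$ and a preorder of worlds. A **Kripke relation** on PERs $(Q_i)_{i\in I}$ is a family of subsets $S_w\subseteq\prod_i|Q_i|$ that increases with $w$ and is closed under the relations $Q_i$.

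The relation $\mathrm{Eq}_R$ consists, at every world, of the families of mutually $R$-related realizers. The relation $S\Rightarrow S'$ consists at $w$ of the families $f_i\in|Q_i\Rightarrow Q'_i|$ such that

$$(f_i\cdot x_i)_i\in S'_{w'}\quad\text{for all }w'\ge w\text{ and }x\in S_{w'}.$$

Call a type **simple** if it is built by $\to$ from variables, $\mathsf{Bool}$, and $\mathsf{Nat}$. Given interpretations of its atoms as PERs, a simple type $\sigma$ determines a Kripke relation $\langle\sigma\rangle S$: interpret $X$ by $S$, every other atom by $\mathrm{Eq}$, and arrows by $\Rightarrow$.

**Definition 3.2.** A **relational PER model** over a base assigns PERs $[\![\sigma]\!]\rho$ to types, where $\rho$ assigns PERs to type variables, subject to three conditions.

- **(M1)** Variables are interpreted by $\rho$ and arrows by $\Rightarrow$. The PER $[\![\forall X.\sigma]\!]\rho$ is the restriction, to some set of **admitted** realizers, of the **intersection**
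$$\{(e,e')\mid (e[R],e'[R])\in[\![\sigma]\!]\rho[X\mapsto R]\text{ for every PER }R\}.$$
- **(M2)** It is a model of System F. The interpretation of types commutes with substitution, the realizer of a term sends related environments to related results, and convertible terms have equal denotations.
- **(M3)** Let $\sigma$ be simple and let $e$ lie in the domain of the intersection. If $(e[Q_i])_i\in\langle\sigma\rangle S$ at every world, for every Kripke relation $S$ on every family $(Q_i)$, then $e$ is admitted.

Condition (M3) does not ask the model to be parametric. It only says that a realizer is never discarded if it passes every one of these relational tests.

Fix such a model for the rest of the section. Some bases have non-standard polymorphic data [21], so we normalize Booleans before using them.

**Construction 3.3 (Truth values).** Let $\mathsf{tt}\ne\mathsf{ff}$ be the realizers of $\mathsf{true}$ and $\mathsf{false}$, and put $\mathsf{val}\,b:\equiv b\,\mathsf{Bool}\,\mathsf{true}\,\mathsf{false}$. Instantiating $b\in|[\![\mathsf{Bool}]\!]|$ at the discrete PER on $\{\mathsf{tt},\mathsf{ff}\}$ shows that $\mathsf{val}\cdot b$ is literally $\mathsf{tt}$ or $\mathsf{ff}$, and that related Booleans give the same result. We call this result the **truth value** of $b$.

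Conditionals will be lazy:

$$\mathsf{if}\ b\ \mathsf{then}\ M\ \mathsf{else}\ N:\equiv\mathsf{val}\,b\ (\mathsf{Bool}\to\mathsf{Bool})\ (\lambda\_.M)\ (\lambda\_.N)\ \mathsf{true}.$$

Only the selected branch is evaluated. We take the Boolean operations, including $\mathsf{eq}$ and $\mathsf{xor}$, to be defined by such conditionals with results $\mathsf{true}$ and $\mathsf{false}$.

In particular, $\mathsf{true}$ and $\mathsf{false}$ are distinct in the model. By (M2), closed terms with equal denotations are therefore observationally equivalent.

### 3.2 An invariant of implementations

An **implementation** of $(A,B)$ over a PER $Q$ is a pair $a=(E,\Phi)$ of realizers in the domains of $[\![A]\!]$ and $[\![B]\!]$ at $X\mapsto Q$. The same pair may be an implementation over many different PERs.

To treat the two signatures together, we speak of **indices**. The plain signature has one index $*$, with $\Phi_*:\equiv\Phi$. The indices of the indexed signature are the natural numbers, with $\Phi_t:\equiv\Phi\cdot\bar t$.

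**Construction 3.4 (Iterated probes).** Let $a=(E,\Phi)$ be an implementation, and let $o$ realize $\lambda x.\mathsf{false}$. For each word $u$ of indices we define realizers $\beta_u$ and $p_{u,y}$, where $y$ is any realizer of the sort of the carrier:

$$\begin{aligned}
\beta_\varepsilon\cdot x&:\equiv\mathsf{tt},\\
p_{u,y}\cdot x&:\equiv\mathsf{if}\ \beta_u\cdot x\ \mathsf{then}\ \mathsf{val}\cdot(E\cdot y\cdot x)\ \mathsf{else}\ \mathsf{ff},\\
\beta_{ut}\cdot y&:\equiv(\Phi_t\cdot p_{u,y})\ \mathsf{xor}\ (\Phi_t\cdot o).
\end{aligned}$$

These realizers depend on $a$ and on the sort, but not on the PER. If $a$ is an implementation over $Q$, induction on $u$ shows that $\beta_u\in|Q\Rightarrow[\![\mathsf{Bool}]\!]|$, and that $p_{u,y}$ lies in the same set for $y\in|Q|$. Their values on $|Q|$ are literally $\mathsf{tt}$ or $\mathsf{ff}$.

**Definition 3.5.** A **witness for $u$** is a realizer $x$ of the sort of the carrier with $\beta_u\cdot x=\mathsf{tt}$; it need not lie in $|Q|$. For a set $J$ of indices, $a$ is **$J$-tall** if for every $n$ some word in $J^n$ has a witness.

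**Exegesis 3.6.** A witness for $ut$ is a point that can make $\Phi_t$ notice the witnesses for $u$. A change of representation may discard that point, since a client need not be able to reach it. It cannot also discard all the witnesses for $u$, because the predicate $p_{u,y}$ would then be confused with $o$. Each change of representation thus costs a bounded number of letters, and having witnesses of *every* length is invariant.

**Lemma 3.7.** *Let $a$ be an implementation over $Q$. If $ut$ has a witness, then $u$ has a witness in $|Q|$.*

*Proof.* Suppose that $\beta_u\cdot x=\mathsf{ff}$ for all $x\in|Q|$, and let $y$ be any realizer of the sort. By laziness, $p_{u,y}\cdot x=\mathsf{ff}$ for all $x\in|Q|$, whether or not $E\cdot y\cdot x$ is defined. So $p_{u,y}$ and $o$ are related in $Q\Rightarrow[\![\mathsf{Bool}]\!]$. Then $\Phi_t\cdot p_{u,y}$ and $\Phi_t\cdot o$ have the same truth value, and $\beta_{ut}\cdot y=\mathsf{ff}$. ∎

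**Lemma 3.8.** *Let $S$ be a Kripke relation on $(Q_i)_{i\in I}$. Let $a^i=(E^i,\Phi^i)$ be implementations over $Q_i$ such that $(E^i)_i\in\langle A\rangle S$ and $(\Phi^i)_i\in\langle B\rangle S$ at a world $w$. If one $a^i$ is $J$-tall, then they all are.*

*Proof.* We use superscripts for the probes of $a^i$. We first claim:

$$\text{for } w'\ge w \text{ and } y\in S_{w'},\text{ the value }\beta^i_u\cdot y_i\text{ is independent of }i.\tag{$*$}$$

This is clear for the empty word. Assume it for $u$, and let $y\in S_{w'}$. If $w''\ge w'$ and $x\in S_{w''}$, then also $y\in S_{w''}$. Both $\beta^i_u\cdot x_i$ and the truth value of $E^i\cdot y_i\cdot x_i$ are then independent of $i$.

Hence $(p^i_{u,y_i})_i$ lies in $\langle X\to\mathsf{Bool}\rangle S$ at $w'$. So does the family with $o$ in every component. Applying the related operations $\Phi^i_t$ to these two families proves $(*)$ for $ut$.

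Now let $a^h$ be $J$-tall, let $j\ne h$, and fix $n$. Some word in $J^{n+2}$ has a witness for $a^h$. By Lemma 3.7, there is a word $ut\in J^{n+1}$ with a witness $y\in|Q_h|$. We show that $u$ has a witness for $a^j$.

Suppose it has none. By $(*)$, we have $\beta^h_u\cdot x_h=\mathsf{ff}$ for every $x\in S_{w'}$ with $w'\ge w$. Consider the family of predicates with $p^h_{u,y}$ in component $h$ and $o$ in every other component. All its components return $\mathsf{ff}$ on every such $x$, so it lies in $\langle X\to\mathsf{Bool}\rangle S$ at $w$.

It follows that $\Phi^h_t\cdot p^h_{u,y}$ and $\Phi^j_t\cdot o$ have the same truth value. So do $\Phi^j_t\cdot o$ and $\Phi^h_t\cdot o$, by the family that is $o$ everywhere. Thus $\beta^h_{ut}\cdot y=\mathsf{ff}$, contradicting the choice of $y$. ∎

We now reflect the invariant into the model. For an implementation $a=(E,\Phi)$ over $Q$, write

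$$\ulcorner a\urcorner:\equiv\mathsf{pack}[Q]\cdot E\cdot\Phi.$$

This realizer determines $E$, $\Phi$, and the sort of $Q$. In a combinatory algebra, apply it to the two projections; in the term base, inspect its normal form.

**Construction 3.9 (The classifying PER).** Let $W_J$ have the sort of $\exists X.(A,B)$. Its domain consists of the realizers $\ulcorner a\urcorner$, for all implementations $a$ over all PERs. It relates $\ulcorner a\urcorner$ and $\ulcorner b\urcorner$ when $a$ and $b$ are both $J$-tall or both not $J$-tall.

**Proposition 3.10.** *If $\ulcorner a\urcorner$ and $\ulcorner b\urcorner$ are equal in $[\![\exists X.(A,B)]\!]$, then $a$ is $J$-tall if and only if $b$ is.*

*Proof.* We check that $\mathsf{pack}$ lies in the domain of $[\![\forall X.\,A\to B\to W]\!]$ at $W\mapsto W_J$.

Two implementations whose components are equal over $Q$ are related by the binary, one-world relation $\mathrm{Eq}_Q$. By Lemma 3.8, their packages are $W_J$-related. So $\mathsf{pack}$ lies in the domain of the intersection.

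For an arbitrary Kripke relation, Lemma 3.8 says that $\mathsf{pack}$ sends related implementations to a family in $\mathrm{Eq}_{W_J}$. So $\mathsf{pack}$ is admitted, by (M3).

By (M1), the realizers $\ulcorner a\urcorner[W_J]\cdot\mathsf{pack}$ and $\ulcorner b\urcorner[W_J]\cdot\mathsf{pack}$ are therefore $W_J$-related. They evaluate to $\ulcorner a\urcorner$ and $\ulcorner b\urcorner$. ∎

### 3.3 Paths of unbounded length

Equations between packages can be obtained by changing the PER while keeping the realizers.

**Lemma 3.11.** *If the components of $a$ and $b$ are equal over some PER $Q$, then $\ulcorner a\urcorner$ and $\ulcorner b\urcorner$ are equal in $[\![\exists X.(A,B)]\!]$.*

*Proof.* Apply (M2) to the term $\mathsf{pack}$, instantiated at $Q$. ∎

We use this to build packages that can be trivialized one level at a time.

**Construction 3.12 (Towers).** Put $\nu x:\equiv x\,\mathsf{Nat}\,\bar0\,\mathsf{succ}$. The realizers equal to numerals form a sub-PER of $[\![\mathsf{Nat}]\!]$ that contains zero and is closed under successor. Instantiating $x\in|[\![\mathsf{Nat}]\!]|$ at this sub-PER shows that $\nu\cdot x$ equals a numeral, whose value we call $v(x)$. The value is unique because equality of numerals is definable, and $v$ respects $[\![\mathsf{Nat}]\!]$.

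Regard $2t$ and $2t+1$ as the two points of **level** $t$. For $\alpha:\mathsf{Nat}\to\mathsf{Bool}$, define

$$\begin{aligned}
E\,y\,x&:\equiv\big(\lfloor\nu y/2\rfloor>\lfloor\nu x/2\rfloor\big)\ \mathsf{and}\ \big(\nu x\text{ is odd}\big),\\
\Phi^\alpha\,t\,p&:\equiv\mathsf{if}\ \alpha(\nu t)\ \mathsf{then}\ p(2\,\nu t)\ \mathsf{xor}\ p(2\,\nu t+1)\ \mathsf{else}\ \mathsf{false},\\
\mathsf{tower}\,\alpha&:\equiv\mathsf{pack}\ \mathsf{Nat}\ E\ \Phi^\alpha\ :\ T^+.
\end{aligned}$$

**Lemma 3.13.** *For closed $\alpha$, the model equates $\mathsf{tower}\,\alpha$ with $\mathsf{tower}\,(\lambda t.\mathsf{false})$ if and only if $\alpha$ is true at only finitely many numerals.*

*Proof.* Let $\alpha_m$ be $\alpha$ modified to be false from $m$ onwards. Define a PER $Q_m$ on those $x\in|[\![\mathsf{Nat}]\!]|$ with $v(x)<2m+2$, by relating $x$ and $x'$ when $v(x)=v(x')$ or both have level $m$.

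The realizer $E$ respects $Q_m$. It depends on its first argument only through the level, and on $|Q_m|$ it is false whenever its second argument has level $m$.

The realizers $\Phi^{\alpha_{m+1}}$ and $\Phi^{\alpha_m}$ are equal over $Q_m$, as we see by cases on $v(t)$.

- If $v(t)<m$, both return false or both query their predicate at the same two points of $Q_m$.
- If $v(t)=m$, both return false, because the two points of level $m$ are identified.
- If $v(t)>m$, both return false without a query.

By Lemma 3.11, the model equates $\mathsf{tower}\,\alpha_{m+1}$ with $\mathsf{tower}\,\alpha_m$. If $\alpha$ is eventually false, then $\Phi^\alpha$ equals some $\Phi^{\alpha_m}$ over $[\![\mathsf{Nat}]\!]$. Descending to $m=0$ gives the equation.

For the converse, induction on $n\ge1$ shows that $x\in|[\![\mathsf{Nat}]\!]|$ is a witness for $t_1\cdots t_n$ exactly when

$$t_1<\dots<t_n<\lfloor v(x)/2\rfloor\quad\text{and}\quad\alpha\text{ holds at every }t_i.$$

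If $\alpha$ holds infinitely often, $(E,\Phi^\alpha)$ is therefore $\mathbb N$-tall. When $\alpha$ is constantly false, no non-empty word has a witness. Proposition 3.10 separates the two packages. ∎

### 3.4 The main theorem

**Theorem 3.14.** *No relational PER model is fully abstract. More precisely, the following hold in every such model.*

1. *The observationally equivalent terms $M_{\mathsf{split}}$ and $M_{\mathsf{never}}$ have different denotations.*
2. *The terms $\mathsf{seal}\,\alpha$, for closed $\alpha$, are all observationally equivalent. Yet $\mathsf{seal}\,\alpha$ and $\mathsf{seal}\,\alpha'$ have different denotations whenever $\alpha$ and $\alpha'$ differ at some numeral.*
3. *Equality of denotations of closed terms of the fixed type $\mathsf{Nat}\to T^+$ is $\Pi^0_3$-hard.*

*Proof.* (1) The equivalence is Theorem 2.1. For $(\mathsf{eq},\mathsf{split})$, we show by induction that both $\mathsf{tt}$ and $\mathsf{ff}$ witness every word. If both witness $u$ and $y$ is one of them, then $p_{u,y}$ is true at $y$ and false at the other. So $\mathsf{split}$ returns true on $p_{u,y}$ and false on $o$, and $y$ witnesses $u{*}$.

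For $(\mathsf{eq},\mathsf{never})$, no non-empty word has a witness. Only the first implementation is $\{*\}$-tall, and Proposition 3.10 applies.

(2) The equivalence is Corollary 2.2. Suppose that $\alpha$ is true at $t$ and $\alpha'$ is false there. By the calculation in (1), the implementation in $\mathsf{seal}\,\alpha$ is $\{t\}$-tall and the one in $\mathsf{seal}\,\alpha'$ is not. Apply Proposition 3.10 with $J=\{t\}$.

(3) Let $P$ be a $\Pi^0_3$ set. By the standard normal form for $\Sigma^0_2$ predicates [20], there is a primitive recursive predicate $\alpha$ such that $e\in P$ if and only if, for every $n$, the predicate $\alpha(e,n,t)$ holds for only finitely many $t$. Represent $\alpha$ by a closed term and consider

$$\lambda n.\ \mathsf{tower}\,(\alpha\,\bar e\,(\nu n))\qquad\text{and}\qquad\lambda n.\ \mathsf{tower}\,(\lambda t.\mathsf{false}).$$

Since $\nu\cdot n$ always equals a numeral, these terms have the same denotation exactly when they agree at all numerals. By Lemma 3.13, this happens exactly when $e\in P$. ∎

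## 4 Examples of relational PER models

The following constructions satisfy Definition 3.2.

1. **The ordinary PER model** over a non-trivial partial combinatory algebra admits every realizer in the intersection, so (M3) is immediate.
2. **The extensional collapse of the closed term model** [3], formed from all PERs, is the same construction over the term base.
3. **The parametric PER model** [1] admits the realizers that preserve all binary relations between PERs. By its identity extension lemma, it interprets $\mathsf{Bool}$ and $\mathsf{Nat}$ by equality. At simple types its tests are thus the binary, one-world instances of those in (M3).
4. **Other refinements** qualify for the same reason, provided they are models and interpret $\mathsf{Bool}$ and $\mathsf{Nat}$ by equality. One may impose only invariance under isomorphisms, in the spirit of Robinson [19] and of univalence. One may also impose relations of higher or infinite arity, Kripke relations, or all of these at once.

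**Corollary 4.1.** *Neither the ordinary nor the parametric PER model is fully abstract, over any non-trivial partial combinatory algebra. The theory of the Breazu-Tannen–Coquand collapse is strictly smaller than the maximum consistent theory.*

The question in [24] is posed with a primitive type of Booleans. Translating that type to $\mathsf{Bool}$ turns its contexts into ours, so the same pair of terms answers it.

**Corollary 4.2.** *The logic for parametric polymorphism of Plotkin and Abadi [16] does not prove $M_{\mathsf{split}}=M_{\mathsf{never}}$.*

*Proof.* The logic is sound for the parametric PER model [2, 16]. ∎

Some incompleteness of this logic is already forced by its being recursively axiomatized. Corollary 4.2 locates an instance in a finite data type, and the instance persists after adding every statement true in the parametric PER model.

**Remark 4.3.** It matters that the arity in Definition 3.1 is the same at every world. The relations of *varying* arity of Jung and Tiuryn [9] do link our two implementations. Take a first world that compares $\mathsf{split}$ with $\mathsf{never}$ along the empty relation. Take a second, later world that forgets $\mathsf{never}$ and compares $\mathsf{split}$ with itself along negation. The second world forces the predicates supplied to $\mathsf{split}$ in the first to be constant. The missing reasoning principle is therefore a symmetry of one implementation, used while comparing it with another.

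## 5 Conclusions and future work

A symmetry of a hidden carrier can make an operation unobservable even though no chain of logical relations can change that operation. PER models record the difference, because they contain a type that classifies it. This settles their full abstraction problem negatively, with or without parametricity. Three questions remain.

1. Theorem 3.14 does not cover models cut down by relations of varying arity, and Remark 4.3 shows that our finite counterexample cannot. We do not know whether such a model can be fully abstract.
2. We have proved a $\Pi^0_3$ lower bound for the equational theories of PER models, but have not determined their exact complexity.
3. Observational equivalence of finite packages is close to $\lambda$-definability, which is undecidable in general [10]. It would be useful to identify the signatures for which simulations and symmetries together give a complete, decidable method.
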